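\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Inv}{Inv}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\vac}{\mathbf{1}}

\begin{document}
\title[$1$-point functions for $M^+$ and $V_L^+$ without recursion]{$1$-point functions for symmetrized Heisenberg and lattice VOAs without Zhu recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Mason and Mertens for the $1$-point functions of all states in $M^+$ and $V_L^+$. They are read off from the trace of a single normally ordered exponential.
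\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Negation lifts to an involution $t$ of the Heisenberg vertex operator algebra (VOA) $M$, and of the VOA $V_L$ attached to an even lattice $L$. Its fixed points form the \emph{symmetrized} VOAs $M^+$ and $V_L^+$. Mason and Mertens \cite{MM} determined every $1$-point function of these two VOAs. In this paper we prove their formulas by one direct calculation.

\medskip
The $1$-point function of a state $v$ in a VOA $V$ of central charge $c$ is
\[
Z_V(v,\tau):=\Tr_V o(v)q^{L(0)-c/24}\qquad (q=e^{2\pi i\tau}).
\]
The usual tool for computing it is Zhu's recursion \cite{Z}. Dong, Mason and Nagatomo \cite{DMN} applied this to $M$ and $V_L$, and Mason and Tuite \cite{MT} solved it for these VOAs in terms of sums over involutions. The answers for the symmetrized VOAs have a similar shape. For instance, if $M$ has rank $1$, $(h,h)=1$ and $p$ is even, then in the notation of Section~\ref{S2}
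\[
Z_{M^+}(h[-n_1]\cdots h[-n_p]\vac,\tau)
=\frac{1}{2\eta(\tau)}\sum_\sigma\prod_{(ij)}\widehat E_{n_i+n_j}
+\frac{\eta(\tau)}{2\eta(2\tau)}\sum_\sigma\prod_{(ij)}\widehat F_{n_i+n_j},
\]
where $\sigma$ runs over the fixed-point-free involutions of $\{1,\dots,p\}$ and $(ij)$ over the $2$-cycles of $\sigma$.

\medskip
The proof in \cite{MM} first expresses certain $2$-point functions through elliptic-type functions, and deduces a $\ZZ_2$-twisted Zhu recursion valid for any VOA with an involution. It then solves the recursion by a separate induction for each of three families of states, using the formulas for $M$ and $V_L$ and an initial value taken from Dong and Mason \cite{DM}. Ampagouni \cite{A} has extended this method to the twisted sector. Recursions for traces with an automorphism inserted go back to Dong, Li and Mason \cite{DLM}.

\medskip
Our proof uses no recursion formula, no $2$-point function, no elliptic function and no previously known trace. We replace each square bracket mode by its exponential. The vertex operator of the resulting state is a scalar times a normally ordered exponential (Lemma~\ref{lemY}), and the trace of such an operator factors into traces on polynomials in one variable (Lemma~\ref{lemtrace}). The scalar supplies the constant terms of the Eisenstein series, and the trace supplies the rest of their $q$-expansions. This gives one generating function (Theorem~\ref{thmgen}), from which we read off all three families of formulas together with their initial values. The general twisted recursion of \cite{MM} is not needed, and we do not reprove it.

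\medskip
The tools are classical. Lemma~\ref{lemY} is an application of Wick's theorem; for the states $h[-1]^p\vac$, the reordering in its proof is the Hermite polynomial expansion used by Barake and Franc \cite{BF}. Lemma~\ref{lemtrace} is the standard oscillator trace, see for example \cite[(8.294)]{B}. Such Gaussian traces also underlie the recent quasimodularity theorems of \cite{ACCX,HM}. Exponentials of square bracket modes occur in \cite{MT}, where their traces are deduced from the recursion. The closest precedent for our calculation is \cite{DM}, where the trace of $e^\alpha+e^{-\alpha}$ is computed for the Leech lattice directly from the vertex operator. Our contribution is to carry out such a calculation for all square bracket states at once.

\medskip
Section~\ref{S2} fixes notation. Sections~\ref{S3} and~\ref{S4} contain the calculation. In Section~\ref{S5} we extract the formulas of Mason and Mertens and deduce their modularity in every rank. Numbered references to \cite{MM} are to the arXiv version.

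\section{Notation and Background}\label{S2}

\subsection{Eisenstein series}
Let $\eta(\tau)=q^{1/24}\prod_{r\ge1}(1-q^r)$, and let $B_n$ be the Bernoulli numbers. For $n\geq1$ put $b_n:=-B_n/n!$ if $n$ is even and $b_n:=0$ if $n$ is odd, so that
\begin{equation}\label{bern}
\frac{e^z}{e^z-1}=\frac1z+\frac12-\sum_{n\ge1}b_nz^{n-1},\qquad
\frac{e^z}{(e^z-1)^2}=\frac1{z^2}+\sum_{n\ge2}(n-1)b_nz^{n-2}.
\end{equation}
For a sign $\epsilon=\pm1$ and $n,r\ge1$ set
\begin{equation}\label{eis}
\lambda^\epsilon_r:=\frac{\epsilon q^r}{1-\epsilon q^r},\qquad
E_n^\epsilon:=b_n+\frac{1+(-1)^n}{(n-1)!}\sum_{r\ge1}r^{n-1}\lambda_r^\epsilon .
\end{equation}
Then $E_n:=E_n^+$ is the usual Eisenstein series. Since $\lambda_r^-=2\lambda^+_{2r}-\lambda_r^+$, the series $F_n:=E_n^-$ equals $2E_n(2\tau)-E_n(\tau)$. The same identity, together with $\exp(-\sum_r\lambda_r^+/r)=\prod_r(1-q^r)$, gives
\begin{equation}\label{etaq}
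q^{1/8}\exp\Big(-\sum_{r\ge1}\frac{\lambda_r^-}{r}\Big)=\frac{\eta(2\tau)^2}{\eta(\tau)}.
\end{equation}
As in \cite{MM}, for $m,n\geq 1$ we write
\[
\widehat E_{m+n}:=\kappa_{m,n}E_{m+n},\qquad \widehat F_{m+n}:=\kappa_{m,n}F_{m+n},\qquad
\kappa_{m,n}:=\frac{(-1)^{n+1}(m+n-1)!}{(m-1)!\,(n-1)!}.
\]
These depend on the pair $m,n$ and not only on its sum.

\subsection{Heisenberg and lattice VOAs}
We recall the construction of these VOAs from \cite[Chapter 8]{FLM} and \cite[Chapter 6]{LL}. Let $L$ be a positive-definite even lattice of rank $k$ and $H=\CC\otimes L$. The modes $h(r)$, for $h\in H$ and $r\in\ZZ$, satisfy
\[
[h(r),h'(r')]=r\,(h,h')\,\delta_{r,-r'}.
\]
They act on $V_L=\bigoplus_{\beta\in L}M\otimes e^\beta$, where $M$ is the polynomial algebra generated by the modes with $r<0$, and $h(r)e^\beta=\delta_{r,0}(h,\beta)e^\beta$ for $r\ge0$. The state $e^\beta$ has weight $(\beta,\beta)/2$, and $h(-r)$ raises weights by $r$. The central charge is $k$. The subVOA $M=M\otimes e^0$ is the Heisenberg VOA of rank $k$. Every Heisenberg VOA arises in this way, because all nondegenerate complex quadratic spaces of dimension $k$ are isometric.

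\medskip
Make the usual choice of a bimultiplicative cocycle $\nu:L\times L\to\{\pm1\}$, and put $S_\alpha(v\otimes e^\beta):=\nu(\alpha,\beta)\,v\otimes e^{\alpha+\beta}$. Note that $\nu(\alpha,\beta)=1$ for $\alpha\in2L$. We need the vertex operators $Y(v,x)$ only at $x=1$, where we regard them as matrices with respect to a homogeneous basis. They are determined by
\begin{align}
Y(e^\alpha,1)&=\exp\Big(\sum_{r>0}\frac{\alpha(-r)}r\Big)\exp\Big(-\sum_{r>0}\frac{\alpha(r)}r\Big)S_\alpha,\label{Y1}\\
Y(h(-m-1)v,1)&=\sum_{r\in\ZZ}\binom{-r-1}{m}\,{:}h(r)Y(v,1){:}\qquad(m\ge0).\label{Y2}
\end{align}
The colons place $h(r)$ on the left if $r<0$ and on the right if $r\ge0$, so each matrix entry is a finite sum. The zero mode $o(v)$ is the weight-preserving part of $Y(v,1)$. Hence we may replace $o(v)$ by $Y(v,1)$ in any graded trace.

\medskip
The involution $t$ is given by $te^\beta=e^{-\beta}$ and $th(r)t^{-1}=-h(r)$. Put $t_+:=\id$ and $t_-:=t$. For $v\in V_L$, let $T_\beta^\epsilon(v)$ be the trace of the diagonal block of
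\[
o(v)\,t_\epsilon\, q^{L(0)-k/24}
\]
that belongs to the summand $M\otimes e^\beta$. Since $\frac12(t_++t_-)$ is the projection onto the fixed points of $t$, we have
\begin{equation}\label{proj}
Z_{M^+}(v,\tau)=\frac12\sum_{\epsilon=\pm1}T^\epsilon_0(v),\qquad
Z_{V_L^+}(v,\tau)=\frac12\sum_{\epsilon=\pm1}\sum_{\beta\in L}T^\epsilon_\beta(v)
\end{equation}
for $v\in M^+$ and $v\in V_L^+$ respectively.

\section{Square bracket states and their vertex operators}\label{S3}

The square bracket modes of $h\in H$ are defined by
\begin{equation}\label{sq}
\sum_{n\in\ZZ}h[n]z^{-n-1}=\sum_{m\in\ZZ}h(m)\,e^z(e^z-1)^{-m-1}.
\end{equation}
From now on we fix $p\geq0$, arbitrary vectors $h_1,\dots,h_p\in H$ and positive integers $n_1,\dots,n_p$, and we set
\[
u_\alpha:=h_1[-n_1]\cdots h_p[-n_p]e^\alpha\qquad(\alpha\in L).
\]
States of this form span $V_L$, because $h[-n]-h(-n)$ involves only modes $h(m)$ with $m>-n$. Also $tu_\alpha=(-1)^pu_{-\alpha}$.

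\medskip
Extend scalars to $R:=\CC[s_1,\dots,s_p]/(s_1^2,\dots,s_p^2)$, so that $\exp(s_jX)=1+s_jX$ for any operator $X$. Then $u_\alpha$ is the coefficient of $s_1\cdots s_p$ in
\[
U_\alpha:=\exp(s_1h_1[-n_1])\cdots\exp(s_ph_p[-n_p])\,e^\alpha .
\]

\begin{lem}\label{lemY}
We have
\[
Y(U_\alpha,1)=e^{\Phi}\exp\Big(\sum_{r>0}\gamma_{-r}(-r)\Big)\exp\Big(\sum_{r>0}\gamma_r(r)\Big)S_\alpha\exp(\gamma_0(0)),
\]
where $\gamma_r\in R\otimes H$ and $\Phi\in R$ are given by
\begin{gather*}
\gamma_0:=\sum_j\delta_{n_j,1}s_jh_j,\qquad
\gamma_r:=-\frac\alpha r+\sum_j\frac{(-r)^{n_j-1}}{(n_j-1)!}s_jh_j\quad(r\ne0),\\
\Phi:=\sum_js_j(h_j,\alpha)\big(\tfrac12\delta_{n_j,1}-b_{n_j}\big)+\sum_{i<j}s_is_j(h_i,h_j)\kappa_{n_i,n_j}b_{n_i+n_j}.
\end{gather*}
\end{lem}

\begin{proof}
Write $h_j[-n_j]=C_j+A_j$, where $C_j$ collects the terms of \eqref{sq} with $m<0$ and $A_j$ those with $m\ge0$. Only $m=0$ contributes to $A_je^\alpha$, so \eqref{bern} gives
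\[
A_je^\alpha=(h_j,\alpha)\big(\tfrac12\delta_{n_j,1}-b_{n_j}\big)e^\alpha .
\]
The commutator $[A_i,C_j]$ is $(h_i,h_j)$ times the coefficient of $z^{n_i-1}w^{n_j-1}$ in
\[
\sum_{m\ge1}m\,\frac{e^{z+w}(e^w-1)^{m-1}}{(e^z-1)^{m+1}}
=\frac{e^{z-w}}{(e^{z-w}-1)^2}
=\frac1{(z-w)^2}+\sum_{n\ge2}(n-1)b_n(z-w)^{n-2},
\]
expanded in $\CC((z))[[w]]$. The term $(z-w)^{-2}$ contains only negative powers of $z$, so the binomial theorem gives $[A_i,C_j]=(h_i,h_j)\kappa_{n_i,n_j}b_{n_i+n_j}$.

Since $s_j^2=0$, the $j$th factor of $U_\alpha$ is $\exp(s_jC_j)\exp(s_jA_j)$. Move each $\exp(s_iA_i)$ to the right until it reaches $e^\alpha$. It picks up the scalar $\exp(s_is_j[A_i,C_j])$ for each $j>i$, and therefore
\begin{equation}\label{wick}
U_\alpha=e^\Phi\exp(s_1C_1)\cdots\exp(s_pC_p)\,e^\alpha .
\end{equation}

Next, $\sum_{m\ge0}\binom{-r-1}{m}e^z(e^z-1)^m=e^{-rz}$. Taking the coefficient of $z^{n_j-1}$ and using \eqref{Y2}, we get
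\[
Y(C_jv,1)=\sum_{r\in\ZZ}\frac{(-r)^{n_j-1}}{(n_j-1)!}\,{:}h_j(r)Y(v,1){:}\qquad(0^0=1).
\]
As $s_j^2=0$, this says that $Y(\exp(s_jC_j)v,1)$ equals
\[
\exp\Big(s_j\sum_{r<0}\frac{(-r)^{n_j-1}}{(n_j-1)!}h_j(r)\Big)\,Y(v,1)\,\exp\Big(s_j\sum_{r\ge0}\frac{(-r)^{n_j-1}}{(n_j-1)!}h_j(r)\Big).
\]
Apply this to each factor in \eqref{wick} and insert \eqref{Y1}. The Lemma follows, because $S_\alpha$ commutes with the modes $h(r)$ for $r\neq0$.
\end{proof}

\section{Traces of exponentials}\label{S4}

\subsection{The oscillator trace}

\begin{lem}\label{lemtrace}
For any vectors $\gamma_r\in R\otimes H$ $(r\neq0)$, the following holds in $R[[q]]$:
\begin{multline*}
\Tr_M\exp\Big(\sum_{r>0}\gamma_{-r}(-r)\Big)\exp\Big(\sum_{r>0}\gamma_r(r)\Big)t_\epsilon q^{L(0)}\\
=\prod_{r>0}(1-\epsilon q^r)^{-k}\,\exp\Big(\sum_{r>0}r(\gamma_r,\gamma_{-r})\lambda_r^\epsilon\Big).
\end{multline*}
\end{lem}

\begin{proof}
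Let $\xi_1,\dots,\xi_k$ be an orthonormal basis of $H$. Then $M$ is the polynomial ring in the variables $\xi_i(-r)$, $r>0$, and our operator is a tensor product with one factor for each variable. For the variable $x=\xi_i(-r)$ we have $\xi_i(r)=r\,\partial/\partial x$, so the factor is
\[
x^m\longmapsto y^me^{ax}(x+a')^m,\qquad y=\epsilon q^r,\quad a=(\gamma_{-r},\xi_i),\quad a'=r(\gamma_r,\xi_i).
\]
Its trace is
\[
\sum_{m\ge0}y^m\sum_{l=0}^m\binom ml\frac{(aa')^l}{l!}
=\sum_{l\ge0}\frac{(aa')^l}{l!}\frac{y^l}{(1-y)^{l+1}}
=\frac1{1-y}\exp\Big(\frac{aa'y}{1-y}\Big).
\]
This is $1+O(q^r)$, so we may take the product over all $i$ and $r$.
\end{proof}

\subsection{The generating function}
Put $Q^\epsilon:=\sum_{i<j}s_is_j(h_i,h_j)\kappa_{n_i,n_j}E^\epsilon_{n_i+n_j}$.

\begin{thm}\label{thmgen}
The trace $T^\epsilon_\beta(U_\alpha)$ vanishes unless $\alpha=(1-\epsilon)\beta$. In the remaining cases,
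\begin{align}
T^+_\beta(U_0)&=\frac{q^{(\beta,\beta)/2}}{\eta(\tau)^k}\exp\Big(\sum_js_j\delta_{n_j,1}(h_j,\beta)+Q^+\Big),\label{Tplus}\\
T^-_\beta(U_\alpha)&=\frac{\eta(2\tau)^{2(\alpha,\alpha)-k}}{\eta(\tau)^{(\alpha,\alpha)-k}}\exp\Big(-\sum_js_j(h_j,\alpha)F_{n_j}+Q^-\Big)\qquad(\alpha=2\beta).\label{Tminus}
\end{align}
\end{thm}

\begin{proof}
The operator $o(U_\alpha)t_\epsilon$ maps $M\otimes e^\beta$ into $M\otimes e^{\alpha+\epsilon\beta}$, which proves the first assertion. So let $\alpha=(1-\epsilon)\beta$. Then $\alpha\in2L$, so $S_\alpha$ contributes no sign, and $\gamma_0(0)$ acts on $M\otimes e^{\epsilon\beta}$ as the scalar $\epsilon(\gamma_0,\beta)$. Lemmas~\ref{lemY} and~\ref{lemtrace} give
\[
T^\epsilon_\beta(U_\alpha)=\frac{q^{(\beta,\beta)/2-k/24}}{\prod_{r>0}(1-\epsilon q^r)^{k}}\;e^\Psi,\qquad
\Psi:=\Phi+\epsilon(\gamma_0,\beta)+\sum_{r>0}r(\gamma_r,\gamma_{-r})\lambda^\epsilon_r .
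\]
By the definition of $\gamma_r$,
\begin{align*}
r(\gamma_r,\gamma_{-r})={}&-\frac{(\alpha,\alpha)}r-\sum_js_j(h_j,\alpha)\frac{1+(-1)^{n_j}}{(n_j-1)!}\,r^{n_j-1}\\
&+\sum_{i<j}s_is_j(h_i,h_j)\kappa_{n_i,n_j}\frac{1+(-1)^{n_i+n_j}}{(n_i+n_j-1)!}\,r^{n_i+n_j-1}.
\end{align*}
Multiply by $\lambda_r^\epsilon$ and sum over $r$. This produces the Lambert series of \eqref{eis}, and $\Phi$ supplies their constant terms. Thus
\[
\Psi=-(\alpha,\alpha)\sum_{r>0}\frac{\lambda^\epsilon_r}r
+\sum_js_j\Big(\delta_{n_j,1}\big(h_j,\tfrac12\alpha+\epsilon\beta\big)-(h_j,\alpha)E^\epsilon_{n_j}\Big)+Q^\epsilon .
\]
For $\epsilon=1$ we have $\alpha=0$, and this is \eqref{Tplus}. For $\epsilon=-1$ we have $\frac12\alpha+\epsilon\beta=0$ and $(\beta,\beta)/2=(\alpha,\alpha)/8$. Now \eqref{Tminus} follows from \eqref{etaq} and $q^{-1/24}\prod_{r>0}(1+q^r)^{-1}=\eta(\tau)/\eta(2\tau)$.
\end{proof}

\section{The $1$-point functions}\label{S5}

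It remains to take the coefficient of $s_1\cdots s_p$. Let $\underline p:=\{1,\dots,p\}$. For $I\subseteq\underline p$, let $\Inv(I)$ be the set of permutations of $I$ whose square is the identity, and let $\Inv_0(I)$ consist of those without fixed points. For any $\ell_j$ and $w_{ij}$ we have
\[
\exp\Big(\sum_js_j\ell_j+\sum_{i<j}s_is_jw_{ij}\Big)=\prod_j(1+s_j\ell_j)\prod_{i<j}(1+s_is_jw_{ij}),
\]
and the coefficient of $s_1\cdots s_p$ in this product is
\begin{equation}\label{coef}
\sum_{\sigma\in\Inv(\underline p)}\ \prod_{(j)}\ell_j\prod_{(ij)}w_{ij}.
\end{equation}
Here $(j)$ and $(ij)$ run over the $1$-cycles and $2$-cycles of $\sigma$. We abbreviate
\[
W_E(I):=\sum_{\sigma\in\Inv_0(I)}\prod_{(ij)}(h_i,h_j)\widehat E_{n_i+n_j},\qquad
W_F(I):=\sum_{\sigma\in\Inv_0(I)}\prod_{(ij)}(h_i,h_j)\widehat F_{n_i+n_j},
\]
and we write $Z_V(\tau):=Z_V(\vac,\tau)$.

When the $h_j$ are taken from an orthonormal basis, the three theorems below are Theorems 16, 17 (with Remark 18) and 20 of \cite{MM}. Since $tu_\alpha=(-1)^pu_{-\alpha}$, the states that they cover span $M^+$ and $V_L^+$.

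\subsection{The symmetrized Heisenberg VOA}

\begin{thm}\label{thmM}
For even $p$,
\begin{align*}
Z_{M^+}(u_0,\tau)&=\frac{1}{2\eta(\tau)^k}W_E(\underline p)+\frac{\eta(\tau)^k}{2\eta(2\tau)^k}W_F(\underline p)\\
&=W_F(\underline p)Z_{M^+}(\tau)+\tfrac12\big(W_E(\underline p)-W_F(\underline p)\big)Z_M(\tau).
\end{align*}
\end{thm}

\begin{proof}
Take $\alpha=\beta=0$ in Theorem~\ref{thmgen}. The linear terms in both exponents vanish, so \eqref{proj} and \eqref{coef} give the first line. The second follows from the case $p=0$ of the first, together with $Z_M(\tau)=T_0^+(\vac)=\eta(\tau)^{-k}$.
\end{proof}

\subsection{The symmetrized lattice VOAs}

\begin{thm}\label{thmalpha}
Let $0\ne\alpha\in L$, $f_\alpha:=e^\alpha+e^{-\alpha}$ and
\[
u:=h_1[-n_1]\cdots h_p[-n_p]\big(e^\alpha+(-1)^pe^{-\alpha}\big).
\]
Then
\[
Z_{V_L^+}(u,\tau)=\Big\{\sum_{\sigma\in\Inv(\underline p)}\ \prod_{(j)}\big(-(h_j,\alpha)F_{n_j}\big)\prod_{(ij)}(h_i,h_j)\widehat F_{n_i+n_j}\Big\}Z_{V_L^+}(f_\alpha,\tau),
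\]
where
\[
Z_{V_L^+}(f_\alpha,\tau)=
\begin{cases}
\eta(2\tau)^{2(\alpha,\alpha)-k}\big/\eta(\tau)^{(\alpha,\alpha)-k}&\text{if }\alpha\in2L,\\
0&\text{otherwise.}
\end{cases}
\]
\end{thm}

\begin{proof}
We have $u=u_\alpha+(-1)^pu_{-\alpha}$. By Theorem~\ref{thmgen}, every term of \eqref{proj} vanishes if $\alpha\notin2L$. If $\alpha=2\beta$ with $\beta\in L$, what remains is
\[
Z_{V_L^+}(u,\tau)=\tfrac12\big(T^-_\beta(u_\alpha)+(-1)^pT^-_{-\beta}(u_{-\alpha})\big).
\]
By \eqref{Tminus} and \eqref{coef}, $T^-_\beta(u_\alpha)$ is the expression in braces times the stated eta quotient. Replacing $\alpha$ by $-\alpha$ multiplies it by $(-1)^p$, because the number of fixed points of $\sigma$ has the parity of $p$. So the two terms are equal. The case $p=0$ gives the value of $Z_{V_L^+}(f_\alpha,\tau)$.
\end{proof}

\begin{rmk}
In the arXiv version of \cite[Theorem 17]{MM}, the Kronecker deltas corresponding to our factors $(h_i,h_j)$ are not displayed. They are needed when $k>1$, and they do appear in the corresponding formula of \cite{A}.
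\end{rmk}

Let $\Lambda:=\{j\in\underline p: n_j=1\}$, and for $\Delta\subseteq\Lambda$ put
\[
\theta_L(\tau,P_\Delta):=\sum_{\beta\in L}P_\Delta(\beta)q^{(\beta,\beta)/2},\qquad P_\Delta(\beta):=\prod_{j\in\Delta}(h_j,\beta).
\]

\begin{thm}\label{thmzero}
For even $p$,
\[
Z_{V_L^+}(u_0,\tau)=W_F(\underline p)\Big(Z_{V_L^+}(\tau)-\tfrac12Z_{V_L}(\tau)\Big)+\tfrac12G(\tau),
\]
where
\[
G(\tau):=\sum_{\Delta\subseteq\Lambda}\frac{\theta_L(\tau,P_\Delta)}{\eta(\tau)^k}W_E(\underline p\setminus\Delta),\qquad
Z_{V_L^+}(\tau)-\tfrac12Z_{V_L}(\tau)=\frac{\eta(\tau)^k}{2\eta(2\tau)^k}.
\]
\end{thm}

\begin{proof}
By \eqref{Tplus} and \eqref{coef} we have $\sum_\beta T^+_\beta(u_0)=G(\tau)$, where $\Delta$ records the fixed points of $\sigma$. For $\epsilon=-1$ only $\beta=0$ contributes to \eqref{proj}, and
\[
T_0^-(u_0)=W_F(\underline p)\,\eta(\tau)^k/\eta(2\tau)^k.
\]
Finally, $Z_{V_L^+}(\tau)-\frac12Z_{V_L}(\tau)=\frac12T_0^-(\vac)$ by \eqref{proj} with $v=\vac$.
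\end{proof}

This completes the proof of the formulas. In Theorems~\ref{thmalpha} and~\ref{thmzero}, the eta quotients and the $F_n$ are modular on $\Gamma_0(2)$, so only the modularity of $G$ is in question. This is \cite[Proposition 21]{MM}, whose proof is written out there in rank $1$. The generating function gives it in every rank.

Let $N$ be the level of $L$, and put $\Theta(\tau,z):=\sum_{\beta\in L}q^{(\beta,\beta)/2}e^{(z,\beta)}$ for $z\in H$. For $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(N)$, write $J:=c\tau+d$ and $\tau':=(a\tau+b)/J$. We use the classical transformation laws
\[
\Theta(\tau',z/J)=\chi J^{k/2}\exp\Big(\frac{c\,(z,z)}{4\pi iJ}\Big)\Theta(\tau,z),\qquad
E_2(\tau')=J^2E_2(\tau)-\frac{cJ}{2\pi i},
\]
where the root of unity $\chi$ is independent of $\tau$ and $z$ (see \cite[Theorem 1]{DM2} and \cite[\S3]{KP} for the first).

\begin{prop}
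The function $G$ transforms under $\Gamma_0(N)$ with weight $K=n_1+\dots+n_p$, and with the multiplier system of $\Theta(\tau,0)/\eta(\tau)^k$.
\end{prop}

\begin{proof}
By \eqref{Tplus}, $G$ is the coefficient of $s_1\cdots s_p$ in $\eta(\tau)^{-k}\Theta(\tau,\gamma_0)\exp(Q^+)$. Substitute $\tau\mapsto\tau'$ and $s_j\mapsto J^{-n_j}s_j$, so that $\gamma_0\mapsto\gamma_0/J$. The terms of $Q^+$ with $n_i+n_j>2$ are unchanged. The other terms add up to $\frac12(\gamma_0,\gamma_0)E_2$, which changes by $-c\,(\gamma_0,\gamma_0)/(4\pi iJ)$. This cancels the exponential factor in the law for $\Theta$. So the whole expression is multiplied by the multiplier of $\Theta(\tau,0)/\eta(\tau)^k$, while its coefficient of $s_1\cdots s_p$ has become $J^{-K}G(\tau')$.
\end{proof}

\end{document}
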